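\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Stop}{Stop}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Parallel lines and bi-Lipschitz parts]{Parallel lines detect the bi-Lipschitz parts of a quasisymmetric mapping}
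\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a quasisymmetric embedding of $\R^d$, $d\ge2$, into an arbitrary metric space. We show that $f$ is bi-Lipschitz on most of every ball if and only if the excess in the triangle inequality, measured along lines of one fixed direction, satisfies a Carleson condition. This happens exactly when the image has big pieces of $d$-dimensional bi-Lipschitz images, and also exactly when the images of many of those lines have big one-dimensional pieces. The result contains Azzam's characterization for Euclidean targets, with constants independent of the dimension of the target.

We also show that $f(\R^d)$ is purely $d$-unrectifiable if and only if almost every line of the given direction has purely $1$-unrectifiable image. The main tool is a form of Gehring's lemma that starts from the exponent $1$.
\end{abstract}

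\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}

Given a metric space $(X,d_X)$ and an injective map $f:\R^d\to X$, write $\rho(x,y)=d_X(f(x),f(y))$. The map is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if
\[\rho(x,y)\le\eta\Big(\frac{|x-y|}{|x-y'|}\Big)\rho(x,y')\qquad\text{whenever }x\ne y'.\]
We ask how little one needs to know about such a map in order to conclude that it is bi-Lipschitz on large sets.

Something must be assumed. The image may contain no rectifiable curve, even for $d=2$ and $X=\R^3$ \cite{Bi}. It may also have locally finite $\cH^d$-measure while $f$ sends a set of positive measure to a null set \cite{Ro,NR}. For restrictions of quasiconformal maps, Dini and Carleson conditions that produce rectifiable pieces were found in \cite{MV,BGRT,ABT}. A necessary and sufficient condition is due to Azzam, and we need some terminology to state it.

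\begin{definition}
Let $B\subseteq\R^d$ be a ball and $\lambda_B=\diam f(B)/\diam B$. A measurable set $E\subseteq B$ is an \emph{$L$-bi-Lipschitz part of $B$} if
\[L^{-1}\lambda_B|x-y|\le\rho(x,y)\le L\lambda_B|x-y|\qquad(x,y\in E).\]
A set $\Sigma\subseteq X$ has \emph{big pieces of bi-Lipschitz images} (BPBI) if there are $c,L>0$ such that each $\Sigma\cap B_X(\xi,s)$, with $\xi\in\Sigma$ and $s>0$, contains a set $A$ with $\cH^d(A)\ge cs^d$ that admits an $L$-bi-Lipschitz map into $\R^d$. A measure on $\R^d\times(0,\infty)$ is \emph{Carleson} if it gives each set $B(x,r)\times(0,r)$ mass at most $Cr^d$.
\end{definition}

When $X$ is a Banach space, let
\[\omega_f(x,r)=\inf_A\frac1{|A'|r}\Big(\fint_{B(x,r)}|f-A|^2\Big)^{1/2},\]
where $A$ runs over nonconstant affine maps and $|A'|$ is the norm of the linear part.

\begin{theorem}[{\cite[Theorem 1.4]{Az}}]\label{t:azzam}
For $d\ge2$ and $f:\R^d\to\R^D$ quasisymmetric, the following are equivalent, with constants that depend on $D$.
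\begin{enumerate}
\item[(a)] $\omega_f(x,r)^2\frac{dx\,dr}r$ is Carleson.
\item[(b)] For each $\tau>0$ there is $L$ such that every ball has an $L$-bi-Lipschitz part omitting less than a proportion $\tau$ of it.
\item[(c)] For some $c,L>0$, every ball has an $L$-bi-Lipschitz part occupying at least a proportion $c$ of it.
\item[(d)] $f(\R^d)$ has BPBI.
\end{enumerate}
For $d=1$, each condition implies the next.
\end{theorem}

We know of no later strengthening of this theorem. Its proof rests on Dorronsoro's theorem, and the statement is already false for $L^1$-valued maps (Proposition \ref{p:examples}).

We replace $\omega_f$ by a quantity involving only three distances. Fix a unit vector $e$, and put
\[\ve_f(x,r)=\frac{\rho(x-re,x)+\rho(x,x+re)}{\rho(x-re,x+re)}-1.\]
The lines parallel to $e$ are denoted $\Gamma_z=z+\R e$, with $z\in e^\perp\cong\R^{d-1}$. Our main result is the following.

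\begin{theorem}\label{t:main}
Let $d\ge2$, let $X$ be any metric space, and let $f:\R^d\to X$ be $\eta$-quasisymmetric. The following are equivalent.
\begin{enumerate}
\item $\ve_f(x,r)\frac{dx\,dr}r$ is Carleson.
\item There are $C,\gamma>0$ such that, for all $\tau\in(0,1)$, every ball $B$ has a $C\tau^{-\gamma}$-bi-Lipschitz part $E$ with $|B\setminus E|<\tau|B|$.
\item There are $c,L>0$ such that every ball $B$ has an $L$-bi-Lipschitz part $E$ with $|E|\ge c|B|$.
\item $f(\R^d)$ has BPBI.
\item There are $c,L>0$ with the following property. For every ball $B$ of radius $r$, and for all $z$ in a set of outer measure at least $cr^{d-1}$, the arc $f(B\cap\Gamma_z)$ contains a set $A$ with $\cH^1(A)\ge c\diam f(B)$ that admits an $L$-bi-Lipschitz map into $\R$.
\end{enumerate}
If $X$ is a Hilbert space, they are also equivalent to:
\begin{enumerate}
\item[(6)] $\omega_f(x,r)^2\frac{dx\,dr}r$ is Carleson.
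\end{enumerate}
The constants in each condition are controlled by $d$, $\eta$ and the constants in any other. They do not depend on $X$.

For $d=1$, conditions (2) and (3) are equivalent and imply (1), (4) and (5). If $X$ is a Hilbert space, they are equivalent to (6).
\end{theorem}

This contains Theorem \ref{t:azzam}. The implications $(1)\Rightarrow(3)$ and $(5)\Rightarrow(3)$ are its main content, and as far as we know they are new even for $f:\R^2\to\R^3$. In a Hilbert space $\ve_f$ is dominated on average by $\omega_f^2$, but it carries much less information. It concerns a single direction, and it vanishes whenever the lines $\Gamma_z$ are sent to lines, however irregularly they are parametrized. Likewise, (5) is a one-dimensional hypothesis that permits the preimage of $A$ to be a null set, yet it has a $d$-dimensional conclusion. The bound in (2) is a routine self-improvement of (3); the proof in \cite{Az} gives a bound exponential in $1/\tau$.

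The method also describes maps that satisfy no Carleson condition. Let
\[G_f=\Big\{x:\ 0<\liminf_{y\to x}\frac{\rho(x,y)}{|x-y|}\le\limsup_{y\to x}\frac{\rho(x,y)}{|x-y|}<\infty\Big\}.\]
This Borel set is a countable union of sets on which $f$ is bi-Lipschitz. For a function $\phi(x,r)$, write $\bar\phi(x,r)=\frac1{2r}\int_{-r}^r\phi(x+te,r)\,dt$.

\begin{theorem}\label{t:point}
Let $d\ge2$ and let $f:\R^d\to X$ be quasisymmetric.
\begin{enumerate}
\item[(a)] Up to a Lebesgue null set, $G_f=\{x:\int_0^1\bar\ve_f(x,r)\frac{dr}r<\infty\}$.
\item[(b)] $f(\R^d\setminus G_f)$ is purely $d$-unrectifiable.
\item[(c)] For almost every $z$, $f(\Gamma_z\setminus G_f)$ is purely $1$-unrectifiable.
\end{enumerate}
In particular, $f(\R^d)$ is purely $d$-unrectifiable if and only if $f(\Gamma_z)$ is purely $1$-unrectifiable for almost every $z$.
\end{theorem}

Our last result is a by-product of the Hilbert space case. For a homeomorphism $f$ of $\R^D$, let $1+\tilde H_f(x,r)$ be the least $H$ such that $|f(y)-f(a)|\le H|f(y')-f(a)|$ for all $a,y,y'$ in the $D$-dimensional ball $B^D(x,r)$ with $|y-a|\le|y'-a|$.

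\begin{corollary}\label{c:abt}
Let $1\le d<D$ and let $f:\R^D\to\R^D$ be quasisymmetric. If $\tilde H_f(x,r)^2\frac{dx\,dr}r$ is Carleson on $\R^d\times(0,\infty)$, then $f|_{\R^d}$ satisfies (2) and (4).
\end{corollary}

Azzam, Badger and Toro \cite[Theorem 1.4]{ABT} proved (4) under this hypothesis for $d\ge2$, and left the case $d=1$ open.

The key step is Theorem \ref{t:gehring}, which is related to several earlier results. Gehring \cite{Ge} and David and Semmes \cite{DS} obtain $A_\infty$ weights from control of $d$-dimensional volume, that is, from a reverse H\"older inequality with exponent $d>1$. We control only lengths, which corresponds to the exponent $1$. The qualitative reason this can suffice is Alberti's rank-one theorem \cite{Al}; Lahti \cite{La} has connected that theorem with quasiconformality for BV maps in Ahlfors regular spaces. Higher integrability for constrained measures with values in a convex cone is studied in \cite{DPR}. We need uniform estimates on stopping-time regions, for maps that need not be BV, and our proof uses none of these results.

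We do borrow three ideas. Telescoping the triangle excess along lines is standard in quantitative metric differentiation \cite{Sc,AS}. Kovalev \cite{Ko} uses monotone maps to embed metrics whose geodesics are lines. The perturbation in Lemma \ref{l:extremal} is in the spirit of the extremal positions of Banach space theory \cite{Le}. Other debts are noted where they occur.

\subsection{Outline of proof}
Section \ref{s:prelim} collects notation, elementary estimates and examples. The implications in Theorem \ref{t:main} are distributed as follows.
\begin{description}
\item[$(1)\Rightarrow(3)$] Section \ref{s:13}, using Theorem \ref{t:gehring}, which is proved in Section \ref{s:gehring}.
\item[$(3)\Rightarrow(1),(2),(4),(5)$] Section \ref{s:3all}. The implication $(2)\Rightarrow(3)$ is immediate.
\item[$(4)\Rightarrow(3)$ and $(5)\Rightarrow(3)$] Section \ref{s:pieces}.
\item[$(3)\Leftrightarrow(6)$] Section \ref{s:hilbert}, which also contains the proof of Corollary \ref{c:abt}.
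\end{description}
Theorem \ref{t:point} is proved in Section \ref{s:point}. Sections \ref{s:3all} and \ref{s:hilbert} allow $d=1$.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}

Throughout, $f:\R^d\to X$ is $\eta$-quasisymmetric and $\rho(A)=\diam f(A)$. Balls are closed. Constants implicit in $\lesssim$ and $\sim$ may depend on $d$, $\eta$ and the constants in the hypotheses at hand, but never on $X$ or on a parameter that is displayed in the estimate. We take $e=e_1$ and write $x=(x_1,z)$. For $d=1$ there is a single line, and integrations in $z$ are omitted.

A \emph{cube} $Q$ is a product of intervals $[a_i,a_i+\ell(Q))$, in any position and of any size. Its center is $x_Q$, and $3Q$ is the concentric cube of triple side. The family $\Delta(Q)$ consists of the cubes obtained from $Q$ by repeated bisection, $Q$ itself forming generation $0$. Set
\[\sigma(Q)=\frac{\rho(Q)}{\ell(Q)},\qquad m(Q)=\sigma(Q)|Q|=\rho(Q)\ell(Q)^{d-1}.\]

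A \emph{stopping-time region} with top $Q$ is a family $T\subseteq\Delta(Q)$ that contains $Q$, and contains the parent and siblings of each of its other cubes. We write $T^n$ for its cubes of generation at most $n$. If $T$ is finite, its minimal cubes form a partition $\Stop(T)$ of $Q$, and any disjoint subfamily of $T$ can be completed to a partition of $Q$ by cubes of $T$. For $E\subseteq Q$, the region $T(E)$ consists of $Q$ and the children of all cubes of $\Delta(Q)$ that meet $E$.

\subsection{Basic facts about $\sigma$, $\ve_f$ and $\omega_f$}

By \cite[Proposition 10.8 and Theorem 11.3]{He}, there is $\alpha=\alpha(\eta)\in(0,1]$ such that
\begin{equation}\label{e:qs}
\Big(\frac{\diam A}{\diam A'}\Big)^{1/\alpha}\lesssim\frac{\rho(A)}{\rho(A')}\lesssim\Big(\frac{\diam A}{\diam A'}\Big)^{\alpha}
\end{equation}
for bounded sets $A\subseteq A'\subseteq\R^d$ with $\diam A>0$. Thus nearby sets of comparable diameter have images of comparable diameter. In particular $\ve_f\lesssim1$, and $\sigma$ changes by a bounded factor from a cube to its parent.

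For $t\ge1$, define
\[G_t(Q)=\{x\in Q:\ t^{-1}\le\sigma(R)/\sigma(Q)\le t\text{ whenever }x\in R\in\Delta(Q)\}.\]
Comparing $\{x,y\}$ with a cube $R\ni x$ of about the same diameter gives
\begin{equation}\label{e:bilip}
t^{-1}\sigma(Q)|x-y|\lesssim\rho(x,y)\lesssim t\sigma(Q)|x-y|\qquad\big(x\in G_t(Q),\ |x-y|\le4\diam Q\big).
\end{equation}
The same comparison shows that $G_f\cap Q=\bigcup_tG_t(Q)$. If $B\subseteq Q$ is a ball with $\diam B\sim\ell(Q)$, then $B\cap G_t(Q)$ is a $Ct$-bi-Lipschitz part of $B$.

Suppose $\Gamma_z$ meets a cube $R$, and let $a,b$ be the endpoints of $\Gamma_z\cap R$. Put
\[\rho_R(z)=\rho(a,b),\qquad \ve_R(z)=\ve_f\Big(\frac{a+b}2,\frac{\ell(R)}2\Big).\]
Both are defined to be $0$ if $\Gamma_z$ misses $R$. By \eqref{e:qs}, if $\Gamma_z$ and $\Gamma_{z'}$ meet $R$, then
\begin{equation}\label{e:holder}
\rho_R(z)\sim\rho(R),\qquad|\ve_R(z)-\ve_R(z')|\lesssim\Big(\frac{|z-z'|}{\ell(R)}\Big)^\alpha.
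\end{equation}
Hence $\int\rho_R\,dz\sim m(R)$. The definition of $\ve_f$ says that
\begin{equation}\label{e:children}
\sum_{R'\text{ child of }R}\rho_{R'}(z)=(1+\ve_R(z))\rho_R(z).
\end{equation}
So, for a finite stopping-time region $T$ with top $Q$,
\begin{equation}\label{e:telescope}
\sum_{R\in T\setminus\Stop(T)}\ve_R(z)\rho_R(z)=\sum_{R\in\Stop(T)}\rho_R(z)-\rho_Q(z).
\end{equation}
Finally, for $x=(x_1,z)\in Q$, let
\[S_Q(x)=\sum_{x\in R\in\Delta(Q)}\ve_R(z).\]

When $X$ is a Banach space and $B=B(x,r)$, we also use
\[\Omega_f(B)=\inf_{A\text{ affine}}\frac1r\Big(\fint_B|f-A|^2\Big)^{1/2},\qquad
\delta_f(x,r)=\frac{|f(x+re)+f(x-re)-2f(x)|}{|f(x+re)-f(x-re)|}.\]
Note that $\delta_f\lesssim1$. In a Hilbert space, the inequality $(|p|+|q|)^2\le|p+q|^2+|p-q|^2$ gives $\ve_f\le\delta_f^2/2$.

\begin{lemma}\label{l:omega}
If $X$ is a Banach space and $B=B(x,r)$, then
\[\omega_f(x,r)\sim\frac{r\,\Omega_f(B)}{\rho(B)}\qquad\text{and}\qquad\fint_B\delta_f(y,r)^2\,dy\lesssim\omega_f(x,2r)^2.\]
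\end{lemma}

\begin{proof}
Normalize $r=\rho(B)=1$ and $f(x)=0$, and let $\|\cdot\|$ be the normalized $L^2(B)$ norm. Then $\|f\|\le1$, so $\Omega_f(B)\le1$. Letting $|A'|\to\infty$ with $A(x)=0$ shows that $\omega_f(x,1)\le1$. There is $c>0$ such that $\|A\|\ge c|A'|$ for all affine $A$ and, by \eqref{e:qs}, $\|f-\xi\|\ge c$ for all $\xi\in X$.

If $\|f-A\|\le\frac c2|A'|$, it follows that $|A'|\le2/c$. If $\|f-A\|\le\frac c2$, it follows that $|A'|\ge\|A-A(x)\|\ge c/2$. These two facts give the first claim. The second follows from the first, since the numerator of $\delta_f$ does not change when an affine map is subtracted from $f$, and the denominator is comparable to $\rho(B(x,2r))$.
\end{proof}

\subsection{Some counterexamples}

\begin{proposition}\label{p:examples}
In Theorem \ref{t:main}:
\begin{enumerate}
\item[(i)] for $d=1$, conditions (1), (4) and (5) together do not imply (3);
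\item[(ii)] for $X=L^1$, condition (3) does not imply (6);
\item[(iii)] $\ve_f$ cannot be replaced by $\ve_f^p$ for any $p>1$;
\item[(iv)] the bound in (2) cannot be replaced by one growing more slowly than every power of $1/\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take a quasisymmetric homeomorphism of $\R$ with derivative zero almost everywhere, such as the one in \cite[Section 2.3]{Az}. For it, $\ve_f\equiv0$.

(ii) The map $f(x)=(1_{(-\infty,x_i]}-1_{(-\infty,0]})_{i=1}^d$ is bi-Lipschitz into the $\ell^1$-sum of $d$ copies of $L^1(\R)$, and $\delta_f\equiv1$. So $\omega_f\gtrsim1$ by Lemma \ref{l:omega}.

(iii) The function $\varphi(t)=t\log(3+1/t)$ is increasing and concave, so $\rho(x,y)=\varphi(|x-y|)$ is a metric. The identity is quasisymmetric, since $\varphi(\lambda t)/\varphi(t)\le\lambda(1+\log^+(1/\lambda))$. We have $\ve_f\lesssim1/\log(1/r)$ for small $r$ and $\ve_f\lesssim1/r$ for large $r$, so $\ve_f^p\frac{dx\,dr}r$ is Carleson. But $f$ is not Lipschitz on any set with an accumulation point.

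(iv) Let $f(x)=|x|x$ and $B=B(0,1)$. A set $E$ as in (2) has a density point in $B(0,\tau^{1/d})$, where $|Df|\le2\tau^{1/d}$. Its bi-Lipschitz constant is therefore at least $\tau^{-1/d}/2$.
\end{proof}

\subsection{Dyadic Carleson conditions}

For a bounded continuous function $\phi(x,r)\ge0$, define $\phi_R(z)$ and $S_Q^\phi$ in the same way as $\ve_R(z)$ and $S_Q$, with $\phi$ in place of $\ve_f$.

\begin{lemma}\label{l:random}
For each ball $B$ of radius $r_0$ there is a random cube $Q\supseteq B$, with $\ell(Q)\le8r_0$, such that
\begin{equation}\label{e:random}
0\le(\log2)\,\mathbb E S_Q^\phi(x)-\int_0^{r_0}\bar\phi(x,r)\frac{dr}r\le2\|\phi\|_\infty\qquad(x\in B).
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] if $\phi\frac{dx\,dr}r$ is Carleson, then there is $M\lesssim1$ such that every ball $B$ lies in a cube $Q$ of comparable size with $|\{x\in B:S_Q^\phi(x)\le M\}|\ge|B|/2$;
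\item[(ii)] if $\int_QS_Q^\phi\lesssim|Q|$ for all cubes $Q$, then $\phi\frac{dx\,dr}r$ is Carleson.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $B=B(0,1)$. Choose $s\in[2,4]$ with law $ds/(s\log2)$, then choose $a$ uniformly in $[0,s/2]$, and let $Q=[a-s,a+s)\times[-s,s)^{d-1}$.

Let $R\ni x$ have generation $n\ge2$. Its side $2^{1-n}s$ divides $s/2$. So, given $s$, the midpoint of $\Gamma_z\cap R$ is uniformly distributed on the segment with endpoints $x\pm2^{-n}se$, and the mean of $\phi_R(z)$ is $\bar\phi(x,2^{-n}s)$. Integrating in $s$ and summing over $n\ge2$ gives the integral in \eqref{e:random}. The first two generations give the error.

By Fubini's theorem, $\phi\frac{dx\,dr}r$ is Carleson if and only if $\bar\phi\frac{dx\,dr}r$ is. Integrating \eqref{e:random} over $B$ now gives (ii) and, with Chebyshev's inequality, (i).
\end{proof}

\section{The Carleson condition implies \texorpdfstring{$f$}{f} has bi-Lipschitz parts}\label{s:13}

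\begin{theorem}\label{t:13}
If $d\ge2$, then (1) implies (3).
\end{theorem}

\subsection{Balanced stopping-time regions}

\begin{definition}
A stopping-time region $T$ is \emph{$K$-balanced} if
\[\sum_{R\in\cF}m(R)\le Km(Q)\]
for every $Q\in T$ and every disjoint family $\cF\subseteq T\cap\Delta(Q)$.
\end{definition}

This says that $L^1$ averages of $\sigma$ over small cubes are controlled by its value on large ones. For a general weight such a condition carries no information, since averages form a martingale. Here it improves itself.

\begin{theorem}\label{t:gehring}
Let $d\ge2$, and let $T$ be a $K$-balanced region with top $Q_0$. For $t\ge1$, let $\cF_t$ be the family of maximal cubes $R\in T$ with $\sigma(R)/\sigma(Q_0)\notin[t^{-1},t]$. Then
\[\sum_{R\in\cF_t}|R|\le Ct^{-\gamma}|Q_0|\qquad\text{and}\qquad\sum_{R\in\cF_t}m(R)\le Ct^{-\gamma}m(Q_0),\]
where $C,\gamma>0$ depend only on $d$, $\eta$ and $K$.
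\end{theorem}

We defer the proof to Section \ref{s:gehring} and first show how balanced regions arise.

\begin{lemma}\label{l:balanced}
Let $Q_0$ be a cube and $E=\{x\in Q_0:S_{Q_0}(x)\le M\}$. Then $T(E)$ is $K$-balanced, with $K=K(d,\eta,M)$.
\end{lemma}

\begin{proof}
Suppose that $R\in T(E)\setminus\{Q_0\}$ meets $\Gamma_z$. The parent of $R$ contains a point $(x_1,z')\in E$, and $|z-z'|\lesssim\ell(R)$. By \eqref{e:holder}, summing over the ancestors $P$ of $R$,
\begin{equation}\label{e:stable}
\sum_{P\supsetneq R}\ve_P(z)\le M+C\sum_{P\supsetneq R}\Big(\frac{\ell(R)}{\ell(P)}\Big)^\alpha\le M+C'.
\end{equation}
Fix $Q\in T(E)$ and $z$. For $R\in\Delta(Q)$ put
\[\pi(R)=\rho_R(z)\prod_{R\subsetneq P\subseteq Q}(1+\ve_P(z))^{-1}.\]
By \eqref{e:children}, $\pi(R)$ is the sum of $\pi$ over the children of $R$. So for a disjoint family $\cF\subseteq T(E)\cap\Delta(Q)$, \eqref{e:stable} gives
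\[\sum_{R\in\cF}\rho_R(z)\le\exp(M+C')\sum_{R\in\cF}\pi(R)\le\exp(M+C')\rho_Q(z).\]
Now integrate in $z$.
\end{proof}

Every cube of $\Delta(Q_0)$ that meets $E$ belongs to $T(E)$. Thus Theorem \ref{t:gehring} yields the following.

\begin{corollary}\label{c:cover}
Let $d\ge2$ and $M>0$. There are $C,\gamma>0$, depending on $d$, $\eta$ and $M$, such that for every cube $Q$ and $t\ge1$ the set $\{S_Q\le M\}\setminus G_t(Q)$ is covered by disjoint cubes $R_j\in\Delta(Q)$ with
\[\sum_j|R_j|\le Ct^{-\gamma}|Q|,\qquad\int\sum_j\rho_{R_j}(z)\,dz\le Ct^{-\gamma}m(Q).\]
\end{corollary}

\subsection{The proof of Theorem \ref{t:13}}

Given a ball $B$, take $Q$ and $M$ from Lemma \ref{l:random}(i) with $\phi=\ve_f$. By Corollary \ref{c:cover}, there is $t\lesssim1$ with $|B\cap G_t(Q)|\ge|B|/4$. By \eqref{e:bilip}, this set is a bi-Lipschitz part of $B$.\qed

\section{Balanced regions carry \texorpdfstring{$A_\infty$}{A-infinity} weights}\label{s:gehring}

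This section proves Theorem \ref{t:gehring}. To each cube we attach an extremal problem for Lipschitz maps from $(\R^d,\rho)$ to $\R^d$. Suppose that its normalized value barely increases on passing to subcubes. Then one map is nearly extremal in most of them, and this forces it to be nearly bi-Lipschitz. Comparing volumes in $\R^d$ then improves the exponent $1$ to $d$. The normalized value is bounded, so it can increase appreciably only a bounded number of times.

\subsection{An extremal problem}

Let $\cL$ be the set of maps $U:\R^d\to\R^d$ with $|U(x)-U(y)|\le\rho(x,y)$ for all $x,y$. For a cube $R$ with outer normal $n$, define a matrix $DU(R)$ and a number $\Psi(R)$ by
\[DU(R)v=\int_{\partial R}U\ip{n,v}\,d\cH^{d-1},\qquad\Psi(R)=\sup_{U\in\cL}\tr DU(R).\]
For smooth $U$, the matrix is the integral of the derivative over $R$. In general it is additive over finite partitions into cubes, so $\Psi$ is subadditive. Subtracting $U(x_R)$ from $U$ shows that $|DU(R)|\le2d\,m(R)$ and $\Psi(R)\le2d\,m(R)$.

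\begin{lemma}\label{l:extremal}
We have $\Psi(R)\sim m(R)$. Moreover, there is $b=b(d,\eta)\in(0,1)$ such that, if $U\in\cL$ and $\tr DU(R)\ge(1-b)\Psi(R)$, then
\[\ip{DU(R)v,v}\ge b\Psi(R)\qquad\text{for all unit vectors }v.\]
\end{lemma}

\begin{proof}
Normalize $\ell(R)=\rho(R)=1$. By \eqref{e:qs}, there is $\lambda=\lambda(d,\eta)\ge1$ such that $\lambda\rho(x,y)\ge\sqrt d$ whenever $x,y\in\bar R$ and $|x-y|\ge1/(4d)$. Given $v$, let
\[u(x)=\inf_{y\in\bar R}\big(\lambda^{-1}\ip{y,v}+\rho(x,y)\big).\]
Then $uv\in\cL$, and $0\le\ip{x,v}-\lambda u(x)\le1/(4d)$ on $\bar R$. Since $\int_{\partial R}\ip{x,v}\ip{n,v}=1$ and $\cH^{d-1}(\partial R)=2d$, we get
\[\tr D(uv)(R)=\int_{\partial R}u\ip{n,v}\ge\frac1{2\lambda}\ge a\Psi(R),\qquad a=\frac1{4d\lambda}.\]
The first inequality proves that $\Psi(R)\sim m(R)$.

By Pythagoras' theorem, the map $\sqrt{1-a^2}\,(U-\ip{U,v}v)+auv$ belongs to $\cL$. Therefore
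\[\sqrt{1-a^2}\,\big(\tr DU(R)-\ip{DU(R)v,v}\big)+a^2\Psi(R)\le\Psi(R).\]
It follows that $\ip{DU(R)v,v}\ge\tr DU(R)-(1-a^2/2)\Psi(R)$, and $b=a^2/4$ works.
\end{proof}

\subsection{Nearly extremal maps separate points}

\begin{lemma}\label{l:separate}
For each $K'\ge1$ there are an integer $N\ge1$ and $c>0$, depending on $d$, $\eta$ and $K'$, with the following property. Let $R\in\Delta(Q)$ and $\Pi=3R\cap Q$. Let $\cP$ be the partition of $\Pi$ into cubes of $\Delta(Q)$ of side $2^{-N}\ell(R)$. Suppose that $U\in\cL$ and
\[\sum_{P\in\cP}m(P)\le K'm(R),\qquad\tr DU(P)\ge(1-b)\Psi(P)\quad(P\in\cP).\]
Then $|U(x)-U(y)|\ge c\rho(R)$ for all $x,y\in\Pi$ with $|x-y|\ge\ell(R)/4$.
\end{lemma}

\begin{proof}
In this proof, implicit constants depend only on $d$ and $\eta$. Normalize $\ell(R)=\rho(R)=1$, so that $\Pi$ is a box with sides between $1$ and $3$. Let $0<s<1/(20\sqrt d)$. Choose $x',y'\in\Pi$, within $2\sqrt d\,s$ of $x,y$ respectively, at distance at least $2s$ from $\partial\Pi$. Then $h=y'-x'$ satisfies $|h|\sim1$.

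Let $\varphi$ be a smooth probability density supported in $B(0,s)$ with $|\nabla\varphi|\lesssim s^{-d-1}$, and set
\[k(w)=\int_0^1\varphi(w-x'-th)\,dt.\]
Then $k\ge0$ and $|\nabla k|\lesssim s^{-d-1}$. By convexity, $k$ vanishes near $\partial\Pi$ and outside $\Pi$.

Let $V\in\cL$ be arbitrary. By \eqref{e:qs},
\[-\int V\ip{\nabla k,h}=\int V(w)\big(\varphi(w-y')-\varphi(w-x')\big)\,dw=V(y)-V(x)+O(s^\alpha).\]
Since integrals over interior faces cancel, the left side equals
\[\sum_{P\in\cP}\Big(\int_{\partial P}kV\ip{n,h}-\int_PV\ip{\nabla k,h}\Big).\]
By the divergence theorem, the term indexed by $P$ is unchanged if $V$ is replaced by $V-V(x_P)$, which is bounded by $\rho(P)$ on $\bar P$. That term is therefore
\[k(x_P)DV(P)h+O(s^{-d-1}2^{-N}m(P)).\]
Summing, we obtain
\begin{equation}\label{e:represent}
\Big|V(y)-V(x)-\sum_{P\in\cP}k(x_P)DV(P)h\Big|\le\theta:=C\big(s^\alpha+K's^{-d-1}2^{-N}\big).
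\end{equation}
We can make $\theta$ as small as we wish by choosing first $s$ and then $N$.

Let $W=\sum_Pk(x_P)\Psi(P)$. Taking $V=\rho(x,\cdot)e$ in \eqref{e:represent} gives $1\lesssim\rho(x,y)\le CW+\theta$, so $W\gtrsim1$ for small $\theta$. Now take $V=U$ and pair with $h/|h|$. By Lemma \ref{l:extremal},
\[|U(y)-U(x)|\ge b|h|W-\theta\gtrsim1\]
for small $\theta$.
\end{proof}

\subsection{The stopping-time argument}

It suffices to prove Theorem \ref{t:gehring} for the truncations $T^n$, so from now on $T$ is finite. Constants may now depend on $K$. Define
\[w=\sum_{P\in\Stop(T)}\frac{\Psi(P)}{|P|}1_P,\qquad d\mu=w\,dx,\qquad\psi(R)=\frac{\Psi(R)}{\mu(R)}.\]
Subadditivity gives $\Psi(R)\le\mu(R)$ for $R\in T$, and balance gives $\mu(R)\lesssim m(R)$. Thus
\begin{equation}\label{e:mu}
\mu(R)\sim\Psi(R)\sim m(R)\quad\text{and}\quad1\lesssim\psi(R)\le1\qquad(R\in T).
\end{equation}

\begin{lemma}\label{l:stage}
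There are $\kappa,c,\Lambda>0$, depending only on $d$, $\eta$ and $K$, such that each $Q\in T$ contains disjoint cubes $H_j\in T$ with the following properties:
\begin{enumerate}
\item[(i)] $\sum_j\mu(H_j)\ge c\mu(Q)$;
\item[(ii)] $\sigma(H_j)\le\Lambda\sigma(Q)$;
\item[(iii)] for each $j$, either $H_j\in\Stop(T)$ or $\psi(H_j)>(1+\kappa)\psi(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All cubes in this proof belong to $\Delta(Q)$. Call a cube of $T$ \emph{high} if it satisfies (iii). The number $\kappa$ will be chosen in Step 3, and no implicit constant depends on it.

\emph{Step 1: neighbors.} Let $K'=C_0K$, where $C_0=C_0(d,\eta)\ge1$ is such that the cubes of side $\ell(R)$ in $3R$ have total $m$-value at most $C_0m(R)$. Take $N$ from Lemma \ref{l:separate}, and put
\[\cN(R)=\{P\in\Delta(Q):\ P\subseteq3R,\ 2^{-N}\ell(R)\le\ell(P)\le\ell(R)\}.\]
If $P\in\cN(R)$, then $m(P)\sim m(R)$ and $\sigma(P)\sim\sigma(R)$. Each $P$ lies in at most $3^d(N+1)$ of these families. Also,
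\begin{equation}\label{e:ancestor}
P\in\cN(R),\ P'\supseteq P\quad\Longrightarrow\quad P'\in\cN(R'),
\end{equation}
where $R'\supseteq R$ is the cube of side $\max\{\ell(R),\ell(P')\}$.

These facts give a covering estimate. Suppose $\mathcal A\subseteq T$, and $\cP$ is a family that meets $\cN(R)$ for every $R\in\mathcal A$. Then
\begin{equation}\label{e:covering}
\mu\Big(\bigcup_{R\in\mathcal A}R\Big)\lesssim\sum_{P\text{ maximal in }\cP}m(P).
\end{equation}
Indeed, by \eqref{e:ancestor} each $R\in\mathcal A$ lies in a cube $R'\in T$ for which $\cN(R')$ contains a maximal cube $P$ of $\cP$, and then $\mu(R')\sim m(P)$.

\emph{Step 2: stopping before high cubes.} Call $R$ \emph{clear} if no $\cN(R')$ with $R'\supseteq R$ contains a high cube. If $Q$ is not clear, a single high cube of $\cN(Q)$ proves the lemma. So assume that $Q$ is clear, and let
\[T'=\bigcup_{R\text{ clear}}\cN(R).\]
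By \eqref{e:ancestor}, $T'$ contains the ancestors of its cubes. It also contains their siblings: if $P'$ is the parent of $P$ in \eqref{e:ancestor}, then all children of $P'$ lie in $\cN(R')$. So $T'$ is a stopping-time region with top $Q$.

It contains no high cube, and in particular no cube of $\Stop(T)$. Hence $T'\subseteq T$, and there are only finitely many clear cubes. The maximal cubes that are not clear form a partition $\cS\subseteq T'$ of $Q$. For each $R\in\cS$, choose a high cube $H(R)\in\cN(R)$.

\emph{Step 3: one map is nearly extremal in most places.} Choose $U\in\cL$ with $\tr DU(Q)\ge(1-\kappa)\Psi(Q)$, and let
\[\beta(P)=(1+\kappa)\psi(Q)\mu(P)-\tr DU(P).\]
This function is additive, and $\beta(Q)\le2\kappa\Psi(Q)$. Since no cube of $T'$ is high,
\[\beta(P)\ge\Psi(P)-\tr DU(P)\ge0\qquad(P\in T').\]
Call $P\in T'$ \emph{bad} if $\tr DU(P)<(1-b)\Psi(P)$. Completing the maximal bad cubes to a partition of $Q$ by cubes of $T'$, we get
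\[b\sum_{P\text{ maximal bad}}\Psi(P)\le\beta(Q)\le2\kappa\Psi(Q).\]
Call a clear cube $R$ \emph{spoiled} if $\cN(R)$ contains a bad cube. By \eqref{e:covering}, the union of the spoiled cubes has $\mu$-measure at most $C\kappa\mu(Q)$. Fix $\kappa\in(0,1)$ with $C\kappa\le1/2$. Then the family $\cS_1$ of cubes in $\cS$ with no spoiled ancestor satisfies
\[\sum_{R\in\cS_1}\mu(R)\ge\mu(Q)/2.\]

\emph{Step 4: comparing volumes.} Let $R_1,R_2\in\cS_1$ be distinct, with centers $y_1,y_2$. Let $R$ be the smallest strict ancestor of $R_1$ with $y_2\in3R$. We claim that $|y_1-y_2|\ge\ell(R)/4$. If $R$ is the parent of $R_1$, this holds because $y_2\notin R_1$. Otherwise it holds by the minimality of $R$.

The cube $R$ is clear and not spoiled, so $\cN(R)$ is contained in $T$ and contains no bad cube. Balance, applied to each cube of side $\ell(R)$ in $3R\cap Q$, verifies the remaining hypothesis of Lemma \ref{l:separate}. Hence $|U(y_1)-U(y_2)|\gtrsim\rho(R)\ge\rho(R_1)$, and the same holds with $R_2$ in place of $R_1$.

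So, for a small $c>0$, the balls $B(U(x_R),c\rho(R))$ with $R\in\cS_1$ are disjoint. They all lie in $B(U(x_Q),2\rho(Q))$. Comparing volumes,
\[\sum_{R\in\cS_1}\sigma(R)^{d-1}m(R)=\sum_{R\in\cS_1}\rho(R)^d\lesssim\rho(Q)^d=\sigma(Q)^{d-1}m(Q).\]
Here we use $d\ge2$. For some $\Lambda_0\lesssim1$, the cubes of $\cS_1$ with $\sigma(R)>\Lambda_0\sigma(Q)$ have total $\mu$-measure at most $\mu(Q)/4$. The remaining cubes form a family $\cS_2$ of total $\mu$-measure at least $\mu(Q)/4$.

Let the $H_j$ be the maximal cubes of $\{H(R):R\in\cS_2\}$. They satisfy (ii) and (iii), and \eqref{e:covering} gives (i).
\end{proof}

\subsection{The proof of Theorem \ref{t:gehring}}

Write $w_R=\mu(R)/|R|$, so that $w_R\sim\sigma(R)$ for $R\in T$. Given $Q\in T$, apply Lemma \ref{l:stage} to $Q$, then to each resulting cube not in $\Stop(T)$, and so on. By \eqref{e:mu} and (iii), only cubes of $\Stop(T)$ remain after a bounded number of rounds. Hence there are $c_1\in(0,1)$ and $\Lambda_1\ge1$, depending on $d$, $\eta$ and $K$, such that
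\[Y=\{x\in Q:w(x)\le\Lambda_1w_Q\}\quad\text{satisfies}\quad\mu(Y)\ge c_1\mu(Q).\]
The rest is the usual iteration for $A_\infty$ weights.

Let $\Lambda_2=2\Lambda_1/c_1$, and let $F$ be a union of disjoint cubes $R\in T\cap\Delta(Q)$. If all of them have $w_R>\Lambda_2w_Q$, then $|F|\le|Q|/\Lambda_2$. So $\mu(F\cap Y)\le c_1\mu(Q)/2$, and
\begin{equation}\label{e:up}
\mu(F)\le(1-c_1/2)\mu(Q).
\end{equation}
If all of them have $w_R<w_Q/\Lambda_2$, then $\mu(F)\le c_1\mu(Q)/2$. So $\mu(Y\setminus F)\ge c_1\mu(Q)/2$, and
\begin{equation}\label{e:down}
|F|\le(1-1/\Lambda_2)|Q|.
\end{equation}

Let $C_1$ bound the factor by which $w_R$ can change between a cube of $T$ and its parent, and put $\Lambda_3=C_1\Lambda_2$. Let $F_n^+$ be the union of the cubes $R\in T$ with $w_R>\Lambda_3^nw_{Q_0}$, and $F_n^-$ the union of those with $w_R<\Lambda_3^{-n}w_{Q_0}$. Applying \eqref{e:up} and \eqref{e:down} inside the maximal cubes of these two families gives, by induction,
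\[\mu(F_n^+)\le(1-c_1/2)^n\mu(Q_0),\qquad|F_n^-|\le(1-1/\Lambda_2)^n|Q_0|.\]
Directly from the definitions, $|F_n^+|\le\Lambda_3^{-n}|Q_0|$ and $\mu(F_n^-)\le\Lambda_3^{-n}\mu(Q_0)$. The cubes of $\cF_t$ lie in $F_n^+\cup F_n^-$ whenever $t\ge C\Lambda_3^n$. Together with \eqref{e:mu}, this proves the theorem.\qed

\section{Bi-Lipschitz parts imply a Carleson estimate and big pieces}\label{s:3all}

\begin{theorem}\label{t:3all}
For every $d\ge1$, condition (3) implies (1), (2), (4) and (5).
\end{theorem}

We begin with a dyadic form of (3).

\begin{lemma}\label{l:star}
Assume (3). There are $c_0\in(0,1)$ and $t_0\ge1$ such that $|G_{t_0}(Q)|\ge c_0|Q|$ for all cubes $Q$. Moreover, if $a$ is a nonnegative function on cubes with
\[\sum_{R\in\Delta(Q),\ R\cap G_{t_0}(Q)\ne\emptyset}a(R)\le C|Q|\qquad\text{for all }Q,\]
then $\sum_{R\in\Delta(Q)}a(R)\le C|Q|/c_0$ for all $Q$.
\end{lemma}

\begin{proof}
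Take a bi-Lipschitz part $E$ of $B(x_Q,\ell(Q)/3)$ with $|E|\gtrsim|Q|$. Delete from $E$ all cubes $R\in\Delta(Q)$ with $|E\cap R|/|R|<|E|/(2|Q|)$. What remains is a set $E'$ with $|E'|\ge|E|/2$. If $R$ meets $E'$, then $\diam(E\cap R)\sim\ell(R)$, so
\[\rho(R)\sim\rho(E\cap R)\sim\sigma(Q)\ell(R).\]
Thus $E'\subseteq G_{t_0}(Q)$ for some $t_0\lesssim1$.

The maximal cubes of $\Delta(Q)$ that miss $G_{t_0}(Q)$ have total measure at most $(1-c_0)|Q|$. Applying the hypothesis to each of them and repeating bounds the full sum by $C|Q|\sum_n(1-c_0)^n$.
\end{proof}

The next estimate needs no hypothesis beyond quasisymmetry.

\begin{lemma}\label{l:tele}
Let $a(R)=\ell(R)\int\ve_R(z)\,dz$. For every cube $Q$ and $t\ge1$,
\[\int_{G_t(Q)}S_Q\le\sum_{R\in\Delta(Q),\ R\cap G_t(Q)\ne\emptyset}a(R)\lesssim t^2|Q|.\]
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, integrate \eqref{e:telescope} in $z$, with $T=T(G_t(Q))^n$. The minimal cubes have $\sigma(R)\lesssim t\sigma(Q)$, so the right side is at most $Ct\sigma(Q)|Q|$. The other cubes are exactly those of generation less than $n$ that meet $G_t(Q)$. For them, $\rho_R(z)\gtrsim t^{-1}\sigma(Q)\ell(R)$ whenever $\Gamma_z$ meets $R$. Now let $n\to\infty$.
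\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3all}]
By Lemmas \ref{l:star} and \ref{l:tele}, $\int_QS_Q=\sum_{R\in\Delta(Q)}a(R)\lesssim|Q|$ for all $Q$. So (1) follows from Lemma \ref{l:random}(ii).

For (2), consider the maximal cubes $R\in\Delta(Q)$ with $\sigma(R)/\sigma(Q)\notin[t_0^{-1},t_0]$. Their total measure is at most $(1-c_0)|Q|$. They satisfy $\sigma(R)/\sigma(Q)\in[t_1^{-1},t_1]$, where $t_1=Ct_0$. Repeating the construction inside them gives
\[|Q\setminus G_{t_1^n}(Q)|\le(1-c_0)^n|Q|.\]
Given $B$ and $\tau$, take a cube $Q\supseteq B$ of comparable size and the least $n$ with $(1-c_0)^n|Q|<\tau|B|$. Then (2) follows from \eqref{e:bilip}.

For (4), let $\xi=f(x)$ and $s>0$. By \eqref{e:qs}, there is a ball $B$ centered at $x$ with $s\lesssim\rho(B)\le s$. If $E\subseteq B$ is as in (3), then $\lambda_Bf^{-1}$ is $L$-bi-Lipschitz on $A=f(E)$, and $\cH^d(A)\gtrsim\lambda_B^d|E|\gtrsim s^d$.

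For (5), Fubini's theorem gives $\cH^1(E\cap\Gamma_z)\gtrsim r$ for a set of $z$ of measure $\gtrsim r^{d-1}$. Take $A=f(E\cap\Gamma_z)$.
\end{proof}

\section{Big pieces imply bi-Lipschitz parts}\label{s:pieces}

\begin{theorem}\label{t:pieces}
If $d\ge2$, then each of (4) and (5) implies (3).
\end{theorem}

\subsection{Pieces of dimension \texorpdfstring{$d$}{d}}

Here Azzam's argument applies to metric targets without change. It uses his quantitative form of a theorem of Semmes \cite{Se}.

\begin{proposition}[{\cite[Proposition 1.6]{Az}}]\label{p:semmes}
Let $d\ge2$, and let $E_1$ be a compact subset of a cube $Q\subseteq\R^d$ with $|E_1|\ge\delta|Q|>0$. Let $h:E_1\to\R^d$ be $\eta'$-quasisymmetric. Then there is a compact $E_2\subseteq E_1$ with $|E_2|\ge\frac34|E_1|$ on which $\frac{\diam E_2}{\diam h(E_2)}h$ is $L'$-bi-Lipschitz, where $L'=L'(d,\eta',\delta)$.
\end{proposition}

\begin{proof}[Proof that (4) implies (3)]
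Let $B=B(x,r)$ and $s=\rho(B)/(3\eta(1))$. By quasisymmetry, $f(\R^d)\cap B_X(f(x),s)\subseteq f(B)$. So there are $A\subseteq f(B)$ with $\cH^d(A)\gtrsim s^d$ and an $L$-bi-Lipschitz map $g:A\to\R^d$. Passing to the closure, we may assume $A$ is compact.

The set $E_1=g(A)$ has $|E_1|\gtrsim s^d$ and $\diam E_1\lesssim s$. The map $h=f^{-1}\circ g^{-1}$ is quasisymmetric, with control depending on $\eta$ and $L$. Take $E_2$ from Proposition \ref{p:semmes}, and let $E=h(E_2)\subseteq B$. Then $\rho(E)\sim\diam E_2\sim s$, so $\diam E\sim r$ by \eqref{e:qs}. Thus $h$ multiplies distances in $E_2$ by about $r/s$. Therefore $|E|\gtrsim r^d$, and $f=g^{-1}\circ h^{-1}$ multiplies distances in $E$ by about $s/r$.
\end{proof}

\subsection{Pieces of dimension one}

\begin{lemma}\label{l:line}
Let $Q$ be a cube, let $F\subseteq Q\cap\Gamma_z$ be compact, and let $g:f(F)\to\R$ be $L$-bi-Lipschitz. Define a measure by $\nu(Y)=\cH^1(f(Y\cap F))$. Then
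\[\nu(R)\lesssim\rho_R(z)\quad(R\in\Delta(Q)),\qquad\int S_Q\,d\nu\lesssim\rho(Q).\]
\end{lemma}

\begin{proof}
The first claim holds because $\cH^1(A)\le L^2\diam A$ for all $A\subseteq f(F)$.

\emph{Step 1: $f|_F$ has variation $\lesssim\rho(Q)$.} Let $y_0<\dots<y_n$ be points of $F$, in their order on $\Gamma_z$. By \eqref{e:qs}, there is $c>0$ with $\rho(y_i,y_j)\ge c\rho(y_{k-1},y_k)$ whenever $i<k\le j$. For $s>0$, let $n(s)$ be the number of $k$ with $c\rho(y_{k-1},y_k)>s$. Cutting the list at these places produces $n(s)+1$ blocks, at mutual $\rho$-distance greater than $s$.

Now visit the points in the order of their values under $g\circ f$. This path has $\rho$-length at most $L^2\rho(Q)$. It enters every block, so at least $n(s)$ of its steps are longer than $s$. Hence
\[c\sum_k\rho(y_{k-1},y_k)=\int_0^\infty n(s)\,ds\le L^2\rho(Q).\]

\emph{Step 2: summing over segments.} Let $F'$ be $F$ together with the endpoints of $Q\cap\Gamma_z$. The variation $V$ of $f|_{F'}$ still satisfies $V\lesssim\rho(Q)$. Call the bounded components $W$ of $\Gamma_z\setminus F'$ \emph{gaps}. By \eqref{e:qs}, $\sum_W\rho(W)\lesssim V$.

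The cubes of $\Stop(T(F)^n)$ that meet $\Gamma_z$ determine nonoverlapping closed dyadic segments $I$, each with $\dist(I,F')\le\diam I$. We claim that $\sum_I\rho(I)\lesssim V$.

A segment that meets $F'$ consists of the convex hull of $I\cap F'$ and at most two further pieces. Each such piece lies in the closure of a gap and contains an endpoint of that gap. The hulls contribute $\lesssim V$ in total. So do the pieces, since each gap receives at most two.

A segment that misses $F'$ lies in a gap $W$, within distance $\diam I$ of one of its endpoints. Each gap contains at most two such segments of any given length. By \eqref{e:qs}, they contribute $\lesssim\rho(W)\sum_{k\ge0}2^{-k\alpha}$. This proves the claim.

\emph{Step 3.} By \eqref{e:telescope} and Step 2, letting $n\to\infty$,
\[\int S_Q\,d\nu=\sum_{R\cap F\ne\emptyset}\ve_R(z)\nu(R)\lesssim\sum_{R\cap F\ne\emptyset}\ve_R(z)\rho_R(z)\lesssim\rho(Q).\qedhere\]
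\end{proof}

\begin{proof}[Proof that (5) implies (3)]
Normalize so that $B$ has radius $1$ and $\rho(B)=1$. Let $Q$ be the concentric cube of side $3$, and let $Z$ be the set of $z$ given by (5). For $z\in Z$ we may take the set $A$ to be compact. Let $\nu_z$ be the measure of Lemma \ref{l:line} for $F=f^{-1}(A)$. It is supported in $B\cap\Gamma_z$ and has mass at least $c$. By that lemma, there is $M\lesssim1$ with
\[\nu_z(\{S_Q>M\})\le c/4\qquad(z\in Z).\]

Take the cubes $R_j$ of Corollary \ref{c:cover}. We have $\nu_z(\bigcup R_j)\lesssim\sum_j\rho_{R_j}(z)$, and the integral of the right side is $\lesssim t^{-\gamma}$. So we can fix $t\lesssim1$ such that $\nu_z(\bigcup R_j)\le c/4$ for all $z$ in a set $Z'\subseteq Z$ of outer measure at least $c/2$.

For $z\in Z'$ it follows that $\nu_z(G_t(Q))\ge c/2$. By \eqref{e:bilip}, $f$ is Lipschitz on $G_t(Q)$, so $\cH^1(B\cap G_t(Q)\cap\Gamma_z)\gtrsim1$. Since $G_t(Q)$ is Borel, Fubini's theorem gives $|B\cap G_t(Q)|\gtrsim1$. This set is a bi-Lipschitz part of $B$.
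\end{proof}

\section{The rectifiable part of the image}\label{s:point}

A set is \emph{purely $k$-unrectifiable} if it meets each Lipschitz image of a subset of $\R^k$ in an $\cH^k$-null set. We may take $X=f(\R^d)$, which is complete by \eqref{e:qs}. Kirchheim \cite{Ki} showed that such a Lipschitz image is covered, up to a null set, by countably many bi-Lipschitz images of subsets of $\R^k$. So a Borel set that is not purely $k$-unrectifiable contains a compact set of positive $\cH^k$-measure that embeds bi-Lipschitzly in $\R^k$.

\begin{proof}[Proof of Theorem \ref{t:point}]
(a) Let $J(x)=\int_0^1\bar\ve_f(x,r)\frac{dr}r$. Fix a ball $B$ of radius $1$, and let $Q$ be the random cube of Lemma \ref{l:random}.

If $x\in B$ and $J(x)<\infty$, then $S_Q(x)<\infty$ almost surely. By Fubini's theorem, some realization of $Q$ has $S_Q<\infty$ almost everywhere on $B\cap\{J<\infty\}$. Letting $t\to\infty$ in Corollary \ref{c:cover} shows that $\{S_Q\le M\}\setminus G_f$ is null for each $M$. So almost every point of $B\cap\{J<\infty\}$ lies in $G_f$.

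Conversely, $G_f\cap B$ is the union of the sets
\[E_n=\{x\in B:\ n^{-1}|x-y|\le\rho(x,y)\le n|x-y|\text{ whenever }|x-y|\le8\sqrt d\}.\]
For every realization of $Q$ we have $E_n\subseteq G_{Cn^2}(Q)$. By \eqref{e:random} and Lemma \ref{l:tele}, $\int_{E_n}J\lesssim n^4$. So $J<\infty$ almost everywhere on $G_f$.

(b) Otherwise, $f(\R^d\setminus G_f)$ contains a compact set $A$ of positive $\cH^d$-measure with a bi-Lipschitz map $g:A\to\R^d$. Apply Proposition \ref{p:semmes} to $f^{-1}\circ g^{-1}$. This gives a set $E\subseteq\R^d\setminus G_f$ of positive measure on which $f$ is bi-Lipschitz. If $x\in E$ is a density point of $E$, then by \eqref{e:qs}
\[\rho(B(x,r))\sim\rho(E\cap B(x,r))\sim r\]
for small $r$. Hence $x\in G_f$, a contradiction.

(c) Tile $\R^d$ by unit cubes. Fix one of them, $Q$, and an integer $M$. For each integer $t$, Corollary \ref{c:cover} gives cubes $R_j^t$ covering $\{S_Q\le M\}\setminus G_f$. By Fatou's lemma, $\liminf_{t\to\infty}\sum_j\rho_{R_j^t}(z)=0$ for almost every $z$. For such $z$,
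\[\cH^1\big(f(\Gamma_z\cap\{S_Q\le M\}\setminus G_f)\big)=0.\]
Take $z$ for which this holds for all $Q$ and $M$. Suppose $F\subseteq(\Gamma_z\cap Q)\setminus G_f$ is compact and $f(F)$ embeds bi-Lipschitzly in $\R$. By Lemma \ref{l:line}, $\cH^1(f(F\cap\{S_Q=\infty\}))=0$. Therefore $\cH^1(f(F))=0$, which proves (c).

For the last assertion, recall that $f$ is bi-Lipschitz on each of countably many Borel sets covering $G_f$. By (b), $f(\R^d)$ is purely $d$-unrectifiable exactly when $|G_f|=0$. By (c) and Fubini's theorem, this holds exactly when almost every $f(\Gamma_z)$ is purely $1$-unrectifiable.
\end{proof}

\section{Hilbert space targets}\label{s:hilbert}

In this section $X$ is a Hilbert space and $d\ge1$. We finish the proof of Theorem \ref{t:main}.

\begin{theorem}\label{t:hilbert}
Conditions (3) and (6) are equivalent.
\end{theorem}

\subsection{Second differences}

By Lemma \ref{l:omega} and Fubini's theorem, (6) implies that $\delta_f^2\frac{dx\,dr}r$ is Carleson. For $d\ge2$ we could now use $\ve_f\le\delta_f^2/2$ and Theorem \ref{t:13}. The following martingale argument, of a type going back to \cite{Ca,FKP}, also covers $d=1$.

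\begin{lemma}\label{l:second}
If $\delta_f(x,r)^2\frac{dx\,dr}r$ is Carleson, then (3) holds.
\end{lemma}

\begin{proof}
Given $B$, take $Q$ and $M$ from Lemma \ref{l:random}(i) with $\phi=\delta_f^2$, and let $E=\{x\in B:S_Q^\phi(x)\le M\}$. Fix $z$. If $R\in\Delta(Q)$ meets $\Gamma_z$ in a segment from $a$ to $b$, put $v_R=(f(b)-f(a))/\ell(R)$. Then $|v_R|\sim\sigma(R)$.

The two children $R_\pm$ of $R$ that meet $\Gamma_z$ have $v_{R_\pm}=v_R\pm h_R$, where $|h_R|^2=\phi_R(z)|v_R|^2$. Since $|v_{R_\pm}|\sim|v_R|$, Taylor's formula gives
\[\log\frac{|v_{R_\pm}|}{|v_R|}=\pm\xi_R+O(\phi_R(z)),\qquad\xi_R=\frac{\ip{v_R,h_R}}{|v_R|^2},\qquad\xi_R^2\le\phi_R(z).\]
For $x\in Q\cap\Gamma_z$, let $Y_n(x)$ be the sum of $\pm\xi_R$ over those $R\ni x$ of generation less than $n$ for which $\sum_{P\supseteq R}\phi_P(z)\le M$. The sign is that of the child containing $x$. Then $Y_n$ is a dyadic martingale on $Q\cap\Gamma_z$ with $\fint Y_n^2\le M$.

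By Doob's inequality on each line, $|\{x\in Q:\sup_n|Y_n|>\lambda\}|\le M\lambda^{-2}|Q|$. If $x\in E$ and $R\ni x$ has generation $n$, then $\log(|v_R|/|v_Q|)=Y_n(x)+O(M)$. Choosing $\lambda$ large, we find $t\lesssim1$ with $|B\cap G_t(Q)|\ge|B|/4$.
\end{proof}

\subsection{Bi-Lipschitz parts imply affine approximation}

We follow \cite[Section 6]{Az}, with Kirszbraun's theorem replacing the bi-Lipschitz extension used there. Dorronsoro's theorem \cite{Do} states that, for scalar $u\in W^{1,2}(\R^d)$,
\[\int_{\R^d}\int_0^\infty\Omega_u(B(x,r))^2\frac{dr}r\,dx\le C_d\|\nabla u\|_2^2.\]
Summing over an orthonormal basis gives the same inequality, with the same constant, for Hilbert-valued $u$.

\begin{proof}[Proof that (3) implies (6)]
Let $B_R=B(x_R,2\diam R)$. By Lemma \ref{l:omega}, $\omega_f(x,r)\lesssim\Omega_f(B_R)/\sigma(R)$ for $x\in R$ and $\ell(R)/2\le r\le\ell(R)$. So by Lemma \ref{l:star} it suffices to show that, for $E=G_{t_0}(Q)$,
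\[\sum_{R\in\Delta(Q),\ R\cap E\ne\emptyset}\frac{\Omega_f(B_R)^2}{\sigma(R)^2}|R|\lesssim|Q|.\]
Normalize $\ell(Q)=\sigma(Q)=1$ and $f(x_Q)=0$. Then $\sigma(R)\sim1$ for the cubes in the sum.

Extend $f|_E$ by Kirszbraun's theorem, and multiply by a cutoff equal to $1$ on $B_Q$. This gives a compactly supported Lipschitz map $u$ with $u=f$ on $E$ and $\operatorname{Lip}(u)+\|\nabla u\|_2\lesssim1$. By \eqref{e:bilip}, $|f-u|\lesssim\dist(\cdot,E)$ on $B_Q$. Thus
\[\Omega_f(B_R)^2|R|\lesssim\Omega_u(B_R)^2|R|+\int_{B_R}\frac{\dist(y,E)^2}{\ell(R)^2}\,dy.\]
The first terms have bounded sum by Dorronsoro's theorem. For the second terms, each $y\in B_Q$ lies in boundedly many balls $B_R$ of each generation. When $R$ meets $E$, it does so only if $\ell(R)\gtrsim\dist(y,E)$. So the integrands are summed as a geometric series, and the total is $\lesssim|B_Q|$.
\end{proof}

\subsection{The proof of Corollary \ref{c:abt}}

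By Lemma \ref{l:second} and Theorem \ref{t:3all}, it is enough to show that $\delta_f(x,r)\lesssim\tilde H_f(x,r)$, with a constant that may depend on $D$. We use perpendicular bisectors, as in \cite{Pr,ABT}.

Normalize $x=0$, $r=1$ and $\diam f(B^D(0,1))=1$, and write $h=\tilde H_f(0,1)$. Let
\[n_i=f(e_i)-f(-e_i),\qquad q_i(y)=|f(y)-f(-e_i)|^2-|f(y)-f(e_i)|^2.\]
Then $|n_i|\sim1$, and $q_i(y)-2\ip{f(y),n_i}$ is constant in $y$. If $y\in B^D(0,1)$ is orthogonal to $e_i$, it is equidistant from $\pm e_i$, so $|q_i(y)|\le2h$. Hence $|\ip{f(y)-f(y'),n_i}|\le2h$ for any two such points.

In particular, $|\ip{n_i,n_j}|\le2h$ for $i\ne j$. The vector $p=f(e_1)+f(-e_1)-2f(0)$ satisfies $|\ip{p,n_i}|\le4h$ for $i\ne1$, and $|\ip{p,n_1}|=|q_1(0)|\le2h$. If $h$ is small, the $n_i$ form a nearly orthogonal basis of $\R^D$, so $\delta_f(0,1)\sim|p|\lesssim h$. Otherwise the estimate follows from $\delta_f\lesssim1$.\qed

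\end{document}
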